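\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\subjclass[2010]{05C65(primary)}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The asymptotics of judiciously $k$-partitioning $r$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bollob\'as and Scott conjectured that every $r$-uniform hypergraph with $m$ edges has a $k$-partition in which each part meets $(1-(1-\frac1k)^r)m-o(m)$ edges, and Spink and Tiba proved this for $r=k=3$. We determine the optimal proportion of edges up to an error which tends to zero as $r-k\to\infty$. With $c=r/k$, it is
$$1-\sup_{j\ge2,\ j>c}\Big(1-\frac cj\Big)^{j-1},$$
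where $j$ runs over the integers. Thus the conjectured proportion has the correct limit $1-e^{-c}$ precisely when $c\ge2$. For $1<c<2$ the answer passes through infinitely many polynomial regimes, which accumulate at $2$.
\end{abstract}

\maketitle

\section{Introduction}
How many edges of an $r$-uniform hypergraph can every part of a $k$-partition of its vertices be made to meet? Let $J(r,k)$ be the largest constant such that $J(r,k)m-o(m)$ edges can be guaranteed in all simple $r$-uniform hypergraphs with $m$ edges. Large complete hypergraphs give $J(r,k)\le 1-(1-\frac1k)^r$, and Bollob\'as and Scott \cite{BS} conjectured that equality holds (see \cite{ST}).

Most of the work on this problem concerns $r=k$. After results of Bollob\'as, Reed and Thomason \cite{BRT}, Haslegrave \cite{Has1} and Ma and Yu \cite{MY}, Spink and Tiba \cite{ST} showed that $J(3,3)=\frac{19}{27}$, as conjectured. Lin and Zeng \cite{LZ1} proved $J(4,4)\ge\frac{37}{64}$. For general $r$, Haslegrave \cite{Has2} proved $J(r,r)\ge\frac{r}{3r-4}$, and Lin and Zeng \cite{LZ2} proved $J(r,r)\ge\frac{11-\sqrt{13}}{18}\approx0.41$. For all $r$ and $k$, the rounding method of Chekuri, Kulkarni, Mehta and Vondr\'ak \cite{CKMV} (see also \cite{LZ2}) attains the conjectured number of edges minus the maximum degree. The difficulty therefore lies in the vertices whose degree is proportional to $m$.

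In this article we find the effect of these vertices for every ratio $r/k>1$. For an integer $j\ge1$ and $0\le c<j$, put $\beta_j(c)=(1-c/j)^{j-1}$, and let
$$\beta(c)=\sup_{j\ge 2,\ j>c}\beta_j(c),\qquad \varphi(c)=1-\beta(c).$$

\begin{thm}\label{main}
Let $r>k\ge2$. Every $r$-uniform hypergraph $\HH$ with $m$ edges, repeated edges allowed, has a vertex-partition $V(\HH)=V_1\sqcup\dots\sqcup V_k$ in which each part meets at least
$$\Big(\varphi(r/k)-O\big((r-k)^{-1/21}\big)\Big)m$$
edges. The implied constant is absolute.
\end{thm}

The function $\varphi$ cannot be improved at any point.

\begin{thm}\label{sharp}
As $r-k\to\infty$ we have $J(r,k)=\varphi(r/k)+o(1)$, uniformly in $k\ge2$.
\end{thm}

To describe $\varphi$, we will find numbers $\frac32=c_2<c_3<c_4<\cdots$ tending to $2$, with $c_3=1.643\ldots$, such that
\begin{equation}\label{phi}
\varphi(c)=\begin{cases}
c/2, & 0\le c\le \frac32,\\
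1-(1-c/j)^{j-1}, & c_{j-1}\le c\le c_j,\ j\ge3,\\
1-e^{-c}, & c\ge2.
\end{cases}
\end{equation}
So if $k\to\infty$ and $r/k\to c>1$, the Bollob\'as--Scott constant is asymptotically correct if and only if $c\ge2$. In the $j$th regime the extremal example is essentially a complete hypergraph on slightly fewer than $jk$ vertices, where some part must make do with $j-1$ vertices. The same obstruction appears in Hill's theorem \cite{Hill} on dividing a measure with atoms.

For $k>r$, a hypergraph whose edges share $r-1$ vertices gives $J(r,k)\le\frac1{k-r+1}$. Hence $J(r,k)$ is now known up to $o(1)$ whenever $|r-k|\to\infty$. We do not determine $J(r,k)$ exactly for any fixed pair, and Theorem \ref{main} gives no useful bound when $r-k$ is bounded.

Our strategy is as follows. Call a set of vertices good if it meets the required number of edges. We first pack good sets fractionally, and then round the packing with a version of the R\"odl nibble \cite{Rodl}. By duality, the fractional problem asks us to find a cheap good set for any given prices on the vertices. This is the dual of the configuration linear program of fair allocation, and it is closely related to the anyprice share of \cite{BEF} and to budgeted maximum coverage \cite{KMN}. Choosing vertices greedily can waste a large part of the budget, because the last vertex may not fit. The main point of the proof is to control this waste with no loss in the constant.

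We do so by sampling vertices at random until the budget is exhausted, drawing the first vertex from a different law than the others. The first law is chosen so that a martingale estimate gives the same bound for missing every edge. The martingale estimate is the one behind Lundberg's inequality in ruin theory, and the size-biased first step was suggested by Lorden's bound on the overshoot of a random walk \cite{Lorden}. This settles $c\ge2$ at once. For $c<2$ we first distort the prices, to exploit the fact that the number of vertices in a set is an integer. No computer calculation is used.

\section{The technical lemma, its dual, and our strategy}
From now on edges carry non-negative weights. We write $V=V(\HH)$, $d(S)$ for the total weight of the edges meeting $S\subseteq V$, and $d(v)=d(\{v\})$. Given a threshold $\theta>0$, a set $S$ is \emph{good} if $d(S)\ge\theta$. For prices $(p_v)_{v\in V}$ we write $p(S)=\sum_{v\in S}p_v$.

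\begin{lem}\label{tech}
Let $\HH$ be $r$-uniform with total weight $1$, let $c>0$ and $0<\theta\le\varphi(c)$, and suppose that $d(v)<\theta$ for every vertex $v$. If non-negative prices satisfy $p(S)\ge1$ for every good set $S$, then $p(V)\ge r/c$.
\end{lem}

We will apply the lemma in its dual form.

\begin{cor}\label{dual}
Let $\HH$ be $r$-uniform with total weight $W$, let $c>0$ and $0<\theta\le\varphi(c)W$, and suppose that $d(v)<\theta$ for every $v$. Then there is a random good set $S$ with $\PP(v\in S)\le c/r$ for every $v$.
\end{cor}
\begin{proof}
Rescale so that $W=1$. By Lemma \ref{tech} and linear programming duality, the good sets have weights $z_S\ge0$ with $\sum_Sz_S\ge r/c$ and $\sum_{S\ni v}z_S\le1$ for all $v$. Choose $S$ with probability proportional to $z_S$.
\end{proof}

We next record the shape of $\beta$.

\begin{lem}\label{shape}
For each $j\ge2$ there is $c_j\in(1,2)$ such that $\beta_j>\beta_{j+1}$ on $(0,c_j)$ and $\beta_j<\beta_{j+1}$ on $(c_j,j)$. The $c_j$ increase to $2$, with $c_2=\frac32$ and $c_3<\frac53$. Formula \eqref{phi} holds, and $\varphi$ is continuous, strictly increasing and concave.
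\end{lem}
\begin{proof}
Differentiation gives
$$\log\frac{\beta_{j+1}(c)}{\beta_j(c)}=\int_0^c(s-1)w_j(s)\,ds,\qquad w_j(s)=\frac1{(j-s)(j+1-s)}.$$
The integral decreases up to $c=1$ and then increases. It is positive at $c=2$ (infinite if $j=2$), since $w_j$ is increasing. This gives $c_j$. As $w_{j+1}/w_j$ is decreasing, $\int_0^{c_j}(s-1)w_{j+1}(s)\,ds<0$, so $c_{j+1}>c_j$. As $j^2w_j\to1$ uniformly on $[0,2]$, we have $c_j\to2$. Solving directly gives $c_2=\frac32$ and $c_3=\frac{22-2\sqrt{13}}9$. Formula \eqref{phi} follows, using $\beta_j(c)\to e^{-c}$. Finally, $\beta$ is the supremum of the convex functions $\max(1-c/j,0)^{j-1}$, and the remaining claims follow from this and \eqref{phi}.
\end{proof}

Decreasing $c$ only strengthens the conclusion of Lemma \ref{tech}, so in proving it we may assume that $\theta=\varphi(c)$. We may also assume that every $p_v\le1$. We abbreviate $\beta=\beta(c)=1-\theta$. The ranges $c\ge2$, $\frac65\le c<2$ and $c\le\frac65$ are treated in Sections 3, 4 and 5 respectively. The two theorems are deduced in Section 6.

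\section{A sampling lemma, and the technical lemma assuming $c\ge2$}

\begin{lem}\label{sample}
Let $\HH$ be $r$-uniform with total weight $1$, and let $0<\lambda<1$. Suppose that numbers $x_v\in[0,1)$ satisfy $\sum_vx_v=r$, and put $\bar x=\frac1r\sum_vx_v^2$. Then there is a set $S$ with
$$1-d(S)\le\frac{\lambda}{1-\bar x}$$
such that either $|S|=1$ or $\prod_{v\in S}(1-x_v)>\lambda$.
\end{lem}
\begin{proof}
Let $n=|V|$, so $n>r$. Choose independent random vertices $v_0,v_1,v_2,\ldots$ with
$$\PP(v_0=v)=\frac{x_v(1-x_v)}{r(1-\bar x)},\qquad \PP(v_i=v)=\frac{1-x_v}{n-r}\quad(i\ge1).$$
Let $t$ be the largest index with $\prod_{i=0}^t(1-x_{v_i})>\lambda$, or $t=0$ if there is none. It is almost surely finite, and $S=\{v_0,\ldots,v_t\}$ has the second required property. It suffices to show that $S$ misses any given edge $e$ with probability at most $\lambda/(1-\bar x)$.

Since $|e|=r=\sum_vx_v$, we have
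$$U:=\sum_{v\in e}(1-x_v)=\sum_{v\notin e}x_v>0.$$
Let $T\ge1$ be the first positive index with $v_T\in e$, and let $Z=\prod_{i=1}^{T-1}(1-x_{v_i})^{-1}$. The variables $v_0$, $v_T$ and $Z$ are independent. For $i\ge1$ the variable $\mathbf 1_{v_i\notin e}/(1-x_{v_i})$ has mean $1$. The partial products of these variables form a non-negative martingale starting at $1$, and $Z$ is one of its values. The maximal inequality therefore gives $\PP(Z\ge z)\le1/z$ for all $z>0$.

If $S$ misses $e$, then $v_0\notin e$ and $T>t$, so $Z\ge(1-x_{v_0})(1-x_{v_T})/\lambda$. Hence
$$\PP(S\cap e=\emptyset)\le\lambda\,\EE\frac{\mathbf 1_{v_0\notin e}}{1-x_{v_0}}\;\EE\frac1{1-x_{v_T}}=\lambda\cdot\frac{U}{r(1-\bar x)}\cdot\frac rU=\frac\lambda{1-\bar x}.\qedhere$$
\end{proof}

In this section and the next, we suppose for a contradiction that Lemma \ref{tech} fails, so that $p(V)<r/c$. Raising zero prices slightly, we may assume that every $p_v>0$. Note that $|V|>r$, because the degrees are less than $1$ and sum to $r$. It is enough to find $\lambda\in(0,1)$ and $x_v\in[0,1)$ with $\sum_vx_v=r$ such that
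\begin{enumerate}
\item[(A)] $\prod_{v\in S}(1-x_v)\le\lambda$ whenever $p(S)\ge1$, and
\item[(B)] $\lambda\le\beta(1-\bar x)$.
\end{enumerate}
Indeed, by (B) the set $S$ from Lemma \ref{sample} is good. It is then not a single vertex, so $p(S)<1$ by (A), a contradiction.

Write $g(x)=-\log(1-x)$. The function $g(x)/x=1+\frac x2+\frac{x^2}3+\cdots$ is strictly increasing and strictly convex on $[0,1)$.

Suppose that $c\ge2$. Take $x_v=1-\lambda^{p_v}$, with $\lambda$ chosen so that $\sum_vx_v=r$. Then (A) is immediate. Jensen's inequality with weights $x_v/r$ gives
$$\frac1c\log\frac1\lambda>\frac{p(V)}r\log\frac1\lambda=\frac1r\sum_vg(x_v)\ge\frac{g(\bar x)}{\bar x}.$$
Using $g(x)\ge\frac{2x}{2-x}$ and $c\ge2$, we obtain
$$\log\frac{1-\bar x}\lambda>\frac{g(\bar x)}{\bar x}(c-\bar x)\ge\frac{2(c-\bar x)}{2-\bar x}\ge c.$$
As $\beta=e^{-c}$, this proves (B).

\section{The technical lemma assuming $\frac65\le c<2$}
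For $\lambda\in(0,1)$ and integers $i\ge1$, put
$$\xi_i=1-\lambda^{1/i},\qquad a_i=i\xi_i,\qquad P_i=(\xi_i,1/a_i).$$
The $\xi_i$ decrease to $0$, and the points $P_i$ lie on the graph of $g(x)/(x\log\frac1\lambda)$. So the $a_i$ increase, and joining consecutive points $P_i$ produces the graph of a convex, strictly increasing function on $(0,\xi_1]$. We call this graph the \emph{polygon}. The following lemma is proved in Section 4.2.

\begin{lem}\label{poly}
If $(y,1/\gamma)$ lies on the polygon and $\gamma\ge\frac65$, then $\lambda\le\beta(\gamma)(1-y)$.
\end{lem}

\subsection{Distorting the prices}
For a parameter $y\in(0,1)$, set $\lambda=\beta(1-y)$, so that $y<\xi_1$. Let $(y,1/\gamma)$ be the point of the polygon above $y$. If $\gamma>c$ then $\beta(\gamma)<\beta$, contradicting Lemma \ref{poly}. Thus $1/\gamma\ge1/c$.

Let $\sigma>0$ be the slope of a supporting line of the polygon at this point, and put $\ell(x)=\frac1c+\sigma(x-y)$. The graph of $\ell$ lies on or below the supporting line, so
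\begin{equation}\label{below}
\ell(\xi_i)\le 1/a_i\qquad\text{for all }i\ge1.
\end{equation}
Define $x_v$ to be the minimum of $\xi_1$ and the unique positive root of $x\ell(x)=p_v$. Then $0<x_v<1$ and $x_v\ell(x_v)\le p_v$.

\textbf{Choosing $y$ and $\sigma$.} Put $y_1=1$ and $y_j=1-\beta^{1/(j-1)}$ for $j\ge2$. We have $\xi_{j+1}\le y\le\xi_j$ exactly when $y_{j+1}\le y\le y_j$. Let $y$ increase from $0$ to $1$, taking $\sigma$ to be the slope of $P_{j+1}P_j$ while $y_{j+1}<y<y_j$. At each $y=y_j$ with $j\ge2$, pause and turn the supporting line about $P_j$ from one side of the polygon to the next. Along this path the $x_v$ vary continuously.

If $y\le c\min_vp_v$, then $\ell(cp_v)\ge1/c$. Hence $x_v\le cp_v$ and $\sum_vx_v<r$. As $y\to1$, we have $\lambda\to0$, $\xi_1\to1$ and $\sigma=1/(2\sqrt\lambda(1-\lambda))\to\infty$. The root of $x\ell(x)=p_v$ exceeds $y-1/(c\sigma)$, so $\sum_vx_v\to|V|>r$. We may therefore fix a point of the path at which $\sum_vx_v=r$.

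\textbf{Proof of (B).} As $\ell$ is affine,
$$r\ell(\bar x)=\sum_vx_v\ell(x_v)\le p(V)<r/c=r\ell(y).$$
So $\bar x<y$, and $\lambda=\beta(1-y)<\beta(1-\bar x)$.

\textbf{Proof of (A).} Let $p(S)\ge1$. If $x_v=\xi_1=1-\lambda$ for some $v\in S$, we are done. Otherwise $\sum_{v\in S}x_v\ell(x_v)\ge1$. Choose $(z_v)\in[0,1]^S$ to maximize $\prod_{v\in S}(1-z_v)$ subject to $\sum_{v\in S}z_v\ell(z_v)\ge1$. We may assume that the maximum is positive, so every $z_v<1$.

Suppose that two non-zero coordinates $z,z'$ are distinct. We can then move $s=z+z'$ slightly in either direction while keeping $z\ell(z)+z'\ell(z')$ fixed. Under this perturbation $z^2+z'^2$ is an affine function of $s$. Therefore
$$(1-z)(1-z')=1-s+\tfrac12s^2-\tfrac12(z^2+z'^2)$$
is a strictly convex function of $s$, contradicting maximality.

So the non-zero coordinates, say $i\ge1$ of them, share a value $z$ with $iz\ell(z)\ge1$. If $z<\xi_i$, then \eqref{below} gives $iz\ell(z)\le iz/a_i<1$. Hence $z\ge\xi_i$, and the maximum is $(1-z)^i\le\lambda$. This proves (A).

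\subsection{Proof of Lemma \ref{poly}}
Let the point lie on the side $P_{j+1}P_j$. Write $a=a_j$, $b=a_{j+1}$ and $u=1/\gamma$, so that for some $\omega\in[0,1]$,
\begin{equation}\label{omega}
y=\omega\xi_j+(1-\omega)\xi_{j+1},\qquad u=\frac\omega a+\frac{1-\omega}b.
\end{equation}
Along this side, $(1-y)/\lambda$ is an affine function $A(u)$ of $u\in[1/b,1/a]$. Let
$$h_i(u)=\frac1{\beta_i(1/u)}=\Big(1+\frac1{iu-1}\Big)^{i-1},$$
which is convex for $u>1/i$. Then $A(1/a)=h_j(1/a)$ and $A(1/b)=h_{j+1}(1/b)$. It suffices to show that $A(u)\ge h_i(u)$ for some $i\ge2$ with $u>1/i$.

\textbf{Case $j=1$.} Put $z=\sqrt\lambda$, $w=2u-1$, $w_1=\frac z{1-z}$ and $w_2=\frac1{1+z}$. The endpoints $u=1/b$ and $u=1/a$ correspond to $w=w_1$ and $w=w_1+w_2$. At these endpoints $A$ equals $1+1/w_1$ and $1$ respectively. Since $h_2(u)=1+1/w$,
$$A(u)-h_2(u)=\frac{w_1+w_2-w}{w_1w_2}-\frac1w=\frac{(w-w_1)(w_2-w)}{ww_1w_2}.$$
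As $\gamma\ge\frac65$, we have $w_1\le w\le\frac23$. Thus $z\le\frac25$ and $w_2\ge\frac57>w$, so $A(u)\ge h_2(u)$.

\textbf{Case $j\ge2$.} If $c_j\le a$, then Lemma \ref{shape} shows that $A\ge h_{j+1}$ at both endpoints, and hence throughout by convexity. Similarly, if $c_j\ge b$ then $A\ge h_j$ throughout. So assume that $a<c_j<b$. Applying convexity on each side of $1/c_j$, it is enough to prove that $A\ge h_j=h_{j+1}$ at $u=1/c_j$.

We may thus take $\gamma=c_j$ and $B=\beta_j(\gamma)=\beta_{j+1}(\gamma)$. Suppose for a contradiction that $\lambda>B(1-y)$. Note that $y\le a/j<\gamma/j\le\gamma/2$. For $i\in\{j,j+1\}$, put
$$Q=1-\frac\gamma i,\qquad t=\Big(\frac{1-y}Q\Big)^{1/i},\qquad z=1-Qt.$$
Then $(1-z)^i=B(1-y)<\lambda$, so $z>\xi_i$. Substituting $z-\frac\gamma i=Q(1-t)$ and $y-z=Q(t-t^i)$ gives
\begin{equation}\label{factor}
\frac\gamma i(\gamma-y)-z(\gamma-2y+z)=z(y-z)-\Big(z-\frac\gamma i\Big)(\gamma-y)=\frac Qi(1-t)^2R_i(t),
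\end{equation}
where
$$R_i(t)=(i-\gamma)(1+2t+\dots+2t^{i-1})-\gamma\sum_{l=0}^{i-1}(i-1-l)t^l.$$

We claim that $R_i(t)\ge0$. The coefficients of $R_i$ increase with the degree, so they change sign at most once, from negative to positive. It therefore suffices to find $t_0$ with $0<t_0\le\min(t,1)$ and $R_i(t_0)\ge0$. By the AM--GM inequality, $1+2t_0+\dots+2t_0^{i-1}\ge(2i-1)t_0^{i/2}$. So it is enough that
\begin{equation}\label{check}
2(i-\gamma)(2i-1)t_0^{i/2}\ge\gamma\, i(i-1).
\end{equation}
Since $y<\gamma/j$, we may take $t_0=1$ when $i=j$, and
$$t_0^i=\frac{1-\gamma/j}{1-\gamma/(j+1)}=1-\frac\gamma{j(j+1-\gamma)}$$
when $i=j+1$. The table shows the true inequality to which \eqref{check} reduces in each case. In the last column we use $t_0^i=\frac12$ for $j=2$ and $t_0^{i/2}\ge\frac45$ for $j\ge3$.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
j&\gamma&i=j&i=j+1\\\hline
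2&=\frac32&3\ge3&15/\sqrt2\ge9\\
3&<\frac53&\frac{40}3\ge10&\frac{392}{15}\ge20\\
\ge4&<2&(i-2)(2i-1)\ge i(i-1)&\frac45(i-2)(2i-1)\ge i(i-1)
\end{array}$$
This proves the claim.

The function $x(\gamma-2y+x)$ is strictly increasing for $x>0$, and $0<\xi_i<z$. So \eqref{factor} gives $\xi_i(\gamma-2y+\xi_i)<\frac\gamma i(\gamma-y)$, that is,
$$\gamma-2y+\xi_i<\frac{\gamma(\gamma-y)}{a_i}\qquad(i=j,\ j+1).$$
Averaging these two inequalities with the weights in \eqref{omega} yields $\gamma-y<\gamma-y$, a contradiction. \qed

\section{The technical lemma assuming $c\le\frac65$}
Here $c=2\theta$, $\theta\le\frac35$ and $\beta\ge\frac25$. We consider adding one vertex to the best set available at each budget, an idea related to the Greedy+Max algorithm of \cite{YZA}.

Call $v$ \emph{cheap} if $p_v<\frac12$. For $0\le\tau<1$, let $S_\tau$ maximize $d(S)$ among the sets $S$ of cheap vertices with $p(S)\le\tau$, breaking ties by a fixed order. Put
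$$C(\tau)=d(S_\tau),\qquad M(\tau)=1-C(\tau),\qquad \Delta_v(\tau)=d(S_\tau\cup\{v\})-d(S_\tau).$$
Then $C$ is a non-decreasing, right-continuous step function. No set of price less than $1$ is good, so $C<\theta$ and $M>\beta$. Also $\Delta_v(\tau)$ is the weight of the edges which contain $v$ and miss $S_\tau$. Hence $\sum_v\Delta_v(\tau)=rM(\tau)$, and
\begin{align}
\Delta_v(\tau)&\le\min(d(v),M(\tau))&&\text{always},\label{d1}\\
\Delta_v(\tau)&\le\theta-C(\tau)=M(\tau)-\beta&&\text{if }\tau+p_v<1,\label{d2}\\
\Delta_v(\tau)&\le C(\tau+p_v)-C(\tau)&&\text{if }\tau+p_v<1\text{ and $v$ is cheap}.\label{d3}
\end{align}
We will find $b<1$ and a weight $\alpha(\tau)\ge0$ with $\Omega=\int_0^b\alpha M>0$ such that
\begin{equation}\label{goal}
I_v:=\int_0^b\alpha\Delta_v\le2\theta\Omega p_v\qquad\text{for every }v.
\end{equation}
Summing over $v$ then gives $r\le2\theta p(V)$, as required. In checking \eqref{goal} we write $p=p_v$ and $I=I_v$. When $\theta>\frac12$ we put $s_0=1-\frac1{2\theta}$, so that $\theta-2\theta s_0=\beta$.

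\subsection{An early gain}
Suppose that $\theta>\frac12$ and that $C(s)\ge2\theta s$ for some $s\in[s_0,1)$. Let $\alpha=1-s_0/s$ on $[0,s)$ and $\alpha=1$ on $[s,1)$. Then $\int_0^\tau\alpha\ge\tau-s_0$ for all $\tau$. In particular $\int_0^1\alpha M>\beta(1-s_0)=\frac\beta{2\theta}$, so we can choose $b<1$ with $\Omega=\frac\beta{2\theta}$. We must show that $I\le\beta p$.

If $p\ge1-b$, then \eqref{d1} and \eqref{d2} give
$$I\le\Omega-\beta\int_0^{1-p}\alpha\le\Omega-\beta(1-p-s_0)=\beta p.$$
If $\frac12\le p<1-b$, then \eqref{d2} gives $\Delta_v\le\theta M$ on $[0,b]$, so $I\le\theta\Omega=\beta/2\le\beta p$. If $p<1-b$ and $v$ is cheap, we use \eqref{d3}. Each jump of $C$ contributes to $C(\tau+p)-C(\tau)$ only for $\tau$ in the interval of length $p$ preceding the jump. Therefore
$$I\le p\Big(\Big(1-\frac{s_0}s\Big)C(s)+\theta-C(s)\Big)\le p(\theta-2\theta s_0)=\beta p.$$

\subsection{The remaining cases}
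We may now assume that either $\theta\le\frac12$, or $\theta>\frac12$ and
\begin{equation}\label{eta}
\theta-C(\tau)\ge\eta(\tau):=\theta-2\theta\max(\tau,s_0)\qquad(0\le\tau\le\tfrac12).
\end{equation}
The function $\eta$ is concave, equals $\beta$ on $[0,s_0]$, and vanishes at $\frac12$. In both cases $\int_0^1M>\frac12$: in the first because $M>\beta\ge\frac12$, and in the second because $\int_0^1M>\beta+\frac\beta4\ge\frac12$. Take $\alpha=1$, and choose $b\in[\frac12,1)$ with $\Omega=\frac12$. We must show that $I\le\theta p$.

If $p\ge b$, then $I\le b\,d(v)\le\theta p$. If $p<b$ and $p\le1-b$, then $v$ is cheap, and \eqref{d3} gives $I\le\int_b^{b+p}C\le\theta p$. So assume that $1-b<p<b$.

\textbf{Case $\theta\le\frac12$.} By \eqref{d1} and \eqref{d2}, $I\le\theta b-\int_0^{1-p}C$. Also
$$b-\tfrac12=\int_0^bC\le\int_0^{1-p}C+\theta(b+p-1).$$
Together these give $I\le\theta p-(2b-1)(\frac12-\theta)\le\theta p$.

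\textbf{Case $\theta>\frac12$.} Put $\delta=\frac12-p$ and $D=(2\theta-1)\delta$. If $p\ge\frac12$, then \eqref{d1} and \eqref{d2} give $I\le\frac12-\beta(1-p)=\theta p+D\le\theta p$.

Now let $v$ be cheap. Write $I=I'+I''$, where $I'$ is the integral over $[0,1-p]$, and put
$$K=\int_0^pC,\qquad E=\int_p^{1-p}(\theta-C),\qquad N=\int_{1-p}^bM.$$
The equation $\int_0^bM=\frac12$ says that $N=D+K-E$. By \eqref{d3} and \eqref{d1},
\begin{equation}\label{first}
I'\le\theta p-K,\qquad I''\le N,\qquad\text{and so}\qquad I\le\theta p+D-E.
\end{equation}
If $p\le s_0$, then \eqref{eta} and concavity give $E\ge\beta\delta/2\ge\delta/5\ge D$, and we are done.

So let $p>s_0$. Then \eqref{eta} gives $E\ge\theta\delta^2$ and $d(v)\le C(p)\le\theta-2\theta\delta$. Using \eqref{d1} on $[0,p]$ and \eqref{d2} on $[p,1-p)$, we get
\begin{equation}\label{second}
I'\le\theta p-2\theta\delta p+E.
\end{equation}

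We claim that $\Delta_v(\tau)\le\frac34M(\tau)$ whenever $\tau<\frac32(1-p)$. Every vertex of $S_\tau$ has price less than $1-p$. So either $p(S_\tau)<1-p$, or $S_\tau$ has a subset with price in $[\frac12(1-p),1-p)$; for the latter, take a single vertex if one is expensive enough, and otherwise add vertices one at a time. In both cases $S_\tau$ splits into two sets, each of price less than $1-p$. One of them, $S'$, has $d(S')\ge C(\tau)/2$. As $S'\cup\{v\}$ is not good and $C(\tau)<\theta\le\frac35$,
$$\Delta_v(\tau)\le d(S'\cup\{v\})-d(S')\le\theta-\tfrac12C(\tau)\le\tfrac34M(\tau).$$

If $b\ge\frac32(1-p)$, the claim improves the bounds on $I''$ and $I$ in \eqref{first} by at least $\beta(1-p)/8\ge\frac1{40}$. This suffices, since $D-E\le\frac\delta5-\frac{\delta^2}2\le\frac1{50}$.

Otherwise the claim gives $I''\le\frac34N$. Combining the bounds on $I'$ in \eqref{first} and \eqref{second} with weights $\frac34$ and $\frac14$, we obtain
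$$I\le\theta p-\tfrac12\theta\delta p-\tfrac12E+\tfrac34D\le\theta p-\tfrac14(3-5\theta)\delta\le\theta p,$$
where we used $E\ge\theta\delta^2$ and $p+\delta=\frac12$. This completes the proof of Lemma \ref{tech}. \qed

\section{Proofs of Theorems \ref{main} and \ref{sharp}}
We first turn Corollary \ref{dual} into a statement about disjoint good sets. To \emph{shrink} an edge is to replace it by a subset with the same weight. This cannot increase any $d(S)$.

\begin{lem}\label{nibble}
There is an absolute constant $L$ with the following property. Let $0<\eps\le\frac1{10}$, $\frac12\le c\le\frac1\eps$, $r\ge L\eps^{-21}$ and $\theta=(1-2\eps)\varphi(c)$. If $\HH$ is $r$-uniform with total weight $1$ and all degrees are less than $\theta$, then $\HH$ has at least $(1-5\eps)r/c$ pairwise disjoint good sets.
\end{lem}
\begin{proof}
Put $R=\lceil4\eps^{-4}\rceil$. We choose the good sets in rounds. Before each round we have an $s$-uniform hypergraph of total weight at least $1-\eps$ on the unused vertices, obtained from $\HH$ by deleting and shrinking edges. Initially $s=r$, and we stop once $s<\eps r$.

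Let $N=\lfloor s/R\rfloor$ and $\mu=s/N$, so that $R\le\mu\le2R$. Place the unused vertices independently and uniformly into blocks $B_1,\ldots,B_N$. Call an edge $e$ \emph{short} in $B_i$ if $|e\cap B_i|<(1-\eps)\mu$. By Chebyshev's inequality this has probability at most $1/(\eps^2\mu)\le\eps^2/4$. Call $B_i$ \emph{usable} if the edges which are short in it have total weight at most $\eps$. By Markov's inequality, a block is unusable with probability at most $\eps/4$. Hence with probability at least $\frac34$ there are at least $(1-\eps)N$ usable blocks.

For each usable block $B_i$, shrink the edges which are not short in it to subsets of $B_i$ of size $\lceil(1-\eps)\mu\rceil$. This gives an auxiliary hypergraph on $B_i$ of total weight at least $1-2\eps$, with all degrees less than $\theta$. Corollary \ref{dual} provides a random good set $S_i\subseteq B_i$ containing each vertex with probability at most $c/((1-\eps)\mu)$. Given the blocks, choose the $S_i$ independently, with $S_i=\emptyset$ for unusable blocks.

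For an edge $e$, let $X_e=\sum_i|e\cap S_i|$. Given the blocks, the mean of $X_e$ is at most $cN/(1-\eps)\le(1+2\eps)cN$, and its variance is at most $\sum_i|e\cap B_i|^2$. The expectation of this last sum is at most $s(1+\mu)\le3Rs$. Applying Chebyshev's inequality conditionally and then averaging gives
$$\PP\big(X_e>(1+3\eps)cN\big)\le\frac{3Rs}{(\eps cN)^2}\le\frac{48R^3}{\eps^3r}.$$
So there is an outcome with at least $(1-\eps)N$ usable blocks in which the edges with $X_e>(1+3\eps)cN$ have total weight at most $96R^3/(\eps^3r)$. Delete those edges, remove the vertices of the $S_i$, and shrink the surviving edges to size
$$s'=s-\lfloor(1+3\eps)cN\rfloor>0.$$
This ends the round.

For large $L$ we have $s-s'\ge cN\ge s/(4R)$, so there are $O(R\log\frac1\eps)$ rounds. The total weight deleted is $O(\eps^{-19}\log\frac1\eps)/r$. This is less than $\eps$ for large $L$, so the process can be carried out to the end. Each round produces at least $(1-\eps)N\ge(1-4\eps)(s-s')/c$ good sets. Altogether we obtain at least $(1-4\eps)(1-\eps)r/c\ge(1-5\eps)r/c$ of them.
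\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Give each edge weight $1/m$, and let $\eps=(L/(r-k))^{1/21}$. We may assume that $\eps\le\frac1{10}$, as otherwise the theorem is trivial with a suitable implied constant. Put
$$c=(1-5\eps)\min(r/k,1/\eps),\qquad\theta=(1-2\eps)\varphi(c).$$
Since $\varphi$ is concave, $\varphi(0)=0$ and $\varphi(1/\eps)\ge1-\eps$, we have $\theta\ge\varphi(r/k)-8\eps$. It suffices to find $k$ disjoint good sets, as the other vertices can then be placed anywhere.

Let $h$ be the number of vertices of degree at least $\theta$. Each of them is a good set by itself, so we may assume that $h<k$. Remove these vertices and shrink every edge to size $r-h>L\eps^{-21}$. By Lemma \ref{nibble}, the remaining vertices contain at least
$$\frac{(1-5\eps)(r-h)}c\ge\frac kr(r-h)\ge k-h$$
disjoint good sets, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
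The lower bound is Theorem \ref{main}. For the upper bound, passing to a subsequence lets us assume that $r/k\to c\in[1,\infty]$. If $c=\infty$ then $\varphi(r/k)\to1$ and there is nothing to prove. So let $c$ be finite, in which case $k\to\infty$.

Fix an integer $j\ge2$ with $j>c$, and take a set $X$ of $n=jk-\lceil\sqrt k\rceil$ vertices. Extend each $(r-1)$-subset of $X$ to $N$ different edges, using a new vertex for every edge. This gives a simple $r$-uniform hypergraph with $m=N\binom n{r-1}$ edges, where $N$ is arbitrarily large.

In any $k$-partition, at least $\sqrt k/j$ parts contain at most $j-1$ vertices of $X$. One of these parts contains at most $jm/\sqrt k$ of the new vertices. Counting the edges which it meets gives
$$J(r,k)\le1-\prod_{i=0}^{j-2}\Big(1-\frac{r-1}{n-i}\Big)+\frac j{\sqrt k}=1-\beta_j(c)+o(1).$$
Taking the infimum over $j$ gives $\limsup J(r,k)\le\varphi(c)$. As $\varphi$ is continuous, the theorem follows.
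\end{proof}

\end{document}
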